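\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\numberwithin{thm}{section}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathbb A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sC}{{\mathcal C}}
\newcommand{\ve}{{\varepsilon}}
\newcommand{\Qb}{\overline{\Q}}
\DeclareMathOperator{\rk}{rank}

\title{Kontsevich's Conjecture Fails for Complete Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}
The denominator in the parametric Feynman integral of a connected graph $G$ defines a projective hypersurface $X_G$. In 1997 Kontsevich conjectured that the number of points of $X_G$ over $\F_q$ is a polynomial in $q$. Stembridge \cite{Ste} verified this for graphs with at most $12$ edges. Belkale and Brosnan \cite{BB} disproved it, by showing that as $G$ varies these counting functions generate, after a localization, the counting functions of all schemes of finite type over $\Z$. Explicit counterexamples were found by Doryn \cite{Do}, Schnetz \cite{Schn}, and Brown and Schnetz \cite{BS}.

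There is also a dual hypersurface $X_G^\vee$. For the complete graph $K_n$, Stanley \cite{Sta} proved that $X_{K_n}^\vee$ has a polynomial number of points, and Bloch \cite{B} proved that its class in the Grothendieck ring is a polynomial in $[\A^1]$. The conjecture and its dual are equivalent when they are asserted for all graphs at once, but the proof of equivalence does not apply to a single graph. As far as I know, Kontsevich's original statement has remained undecided for $K_n$. We show that it fails, and that the complete graphs by themselves carry all the non-Tate Galois representations coming from smooth projective varieties over $\Q$.

Fix a prime $\ell$. For a variety $X$ over $\Q$, let $\chi_c(X)$ be the virtual Galois representation $\sum_j(-1)^j[H^j_c(X_{\Qb},\Qb_\ell)]$.

\begin{thm}\label{thm1.1}
Let $V$ be a smooth projective variety over $\Q$, and let $\rho$ be an irreducible constituent of $H^w(V_{\Qb},\Qb_\ell)$ which is not a Tate twist of the trivial representation. For every sufficiently large $n$, a Tate twist of $\rho$ has nonzero multiplicity in $\chi_c(X_{K_n})$.
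\end{thm}

In particular, for all large $n$ the number of points of $X_{K_n}$ over $\F_q$ is not a polynomial in $q$, nor even a polynomial on residue classes (corollary \ref{cor6.3}). Theorem \ref{thm6.2} locates the highest twist of $\rho$ which occurs, up to a constant independent of $n$.

It is not hard to find $\rho$ in some piece of a decomposition of $X_{K_n}$. The problem is to show that it survives when the pieces are added. Total cancellation does happen in closely related sums. It happens among the torus strata of $X_{K_n}^\vee$, and by the main theorem of \cite{B} it happens in the sum of the $[X_G]$ over all connected spanning subgraphs $G\subset K_n$. To exclude it here, we use the fact that Laplacians of a complete graph fill out the space of symmetric matrices. A Fourier transform on that space turns the count into a sum over forests and graphs, in which symmetric matrices of rank $5$ and $6$ can be isolated. We then reduce modulo a prime $p$, where only the graphs invariant under a large $p$-group remain, and separate these by their degrees in $q$.

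The proof gives no numerical bound for $n$, and I do not know the first complete graph for which the conjecture fails. By \cite{Ste} it has at least $6$ vertices.

\section{Basic Definitions}
Let $G$ be a connected graph, possibly with loops and multiple edges. The hypersurfaces $X_G$ and $X_G^\vee$ are defined by the polynomials
\begin{equation}\label{2.1}
\Psi_G=\sum_T\prod_{e\notin T}x_e,\qquad \Psi^\vee_G=\sum_T\prod_{e\in T}x_e,
\end{equation}
where $T$ runs over the spanning trees of $G$. Put $N=\binom n2$, and let $f_n$ be the number of $x\in\F_q^N$ with $\Psi_{K_n}(x)\ne0$.

From now on $q$ runs over the odd primes, and we identify two functions of $q$ if they agree for almost all $q$. A variety over $\Q$, by which we mean a separated scheme $X$ of finite type, then has a well defined counting function $|X|$. Set
\begin{equation}\label{2.2}
\Lambda=\Z[q,q^{-1},(q-1)^{-1}],\qquad \theta=-\frac1{q-1},
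\end{equation}
and let $\sC$ be the $\Lambda$-module of functions spanned by all the $|X|$. We regard $\Lambda$ as a subring of $\Z((q^{-1}))$. The degree of an element is the largest exponent of $q$ in its expansion, with $\deg 0=-\infty$. The same convention applies to $\Lambda/p\Lambda\subset\F_p((q^{-1}))$. Reduction modulo $p$ does not increase degrees.

Fix $\rho$ as in theorem \ref{thm1.1}. Let $m_i(X)$ be the multiplicity of $\rho(-i)$ in $\chi_c(X)$, and put
\begin{equation}\label{2.3}
\lambda(X)=\sum_{i\in\Z}m_i(X)q^i\in\Z[q,q^{-1}].
\end{equation}

\begin{lem}\label{lem2.1}
There is a $\Lambda$-linear map $\lambda:\sC\to\Lambda$ with $\lambda(|X|)=\lambda(X)$. It has the following properties.
\newline\noindent (i) If $f\in\sC$ is a rational function of $q$, then $\lambda(f)=0$.
\newline\noindent (ii) $\deg\lambda(X)\le\dim X$.
\newline\noindent (iii) There is an affine variety $X$ with $\lambda(X)\neq0$.
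\end{lem}
\begin{proof}
By the trace formula, $|X|(q)$ is the trace of geometric Frobenius on $\chi_c(X)$ for almost all $q$. By Chebotarev's theorem and the linear independence of characters, a $\Z$-linear relation among counting functions therefore holds also among the $\chi_c(X)$. Since $\lambda(X\times\A^1)=q\lambda(X)$, the map is well defined and $\Lambda$-linear. The hypothesis on $\rho$ says that $\lambda(1)=0$, and (i) follows on clearing denominators.

By Deligne \cite{De}, $H^j_c(X)$ has weights $\le j\le 2\dim X$, and $H^j(V)$ is pure of weight $j$. Thus $\rho(-i)$ has weight $w+2i\ge 2i$, which gives (ii). Purity also shows that $\rho$ occurs in no $H^j(V)$ with $j\ne w$, so $\lambda(V)\neq0$. Cutting $V$ into affine pieces gives (iii).
\end{proof}

Since $f_n=(q-1)(|\P^{N-1}|-|X_{K_n}|)$, we have
\begin{equation}\label{2.4}
\lambda(f_n)=-(q-1)\lambda(X_{K_n}).
\end{equation}
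Our task is to show that this is nonzero for large $n$.

The letter $\Gamma$ will denote a simple graph, and $|\Gamma|$ its number of edges. Let $M(\Gamma)$ be the set of symmetric matrices $Y=(y_{ij})$ over $\F_q$, indexed by the vertices of $\Gamma$, which have zero diagonal and satisfy $y_{ij}\neq0$ exactly when $ij$ is an edge. Let $\chi$ be the quadratic character of $\F_q$, with $\chi(0)=0$. A symmetric bilinear form of even rank $2h$ has a sign $\ve=\chi((-1)^h\delta)$, where $\delta$ is the determinant of its nondegenerate quotient. The sign is unchanged if we multiply the form by a nonzero scalar or add a hyperbolic plane. For $h\ge0$ and $s\in\Z$, define
\begin{equation}\label{2.5}
R_h^s(\Gamma)=\begin{cases}
\#\{Y\in M(\Gamma):\ \rk Y=2h-1\text{ or }2h\}& s\text{ odd},\\[3pt]
\sum_{Y\in M(\Gamma),\ \rk Y=2h}\ve(Y)& s\text{ even}.
\end{cases}
\end{equation}
Isolated vertices of $\Gamma$ do not affect these functions. They lie in $\sC$, and
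\begin{equation}\label{2.6}
\deg\lambda(R^s_h(\Gamma))\le|\Gamma|.
\end{equation}
For $s$ odd this is lemma \ref{lem2.1}(ii). For $s$ even, cut the locus of rank $2h$ into pieces on each of which a fixed principal minor $\delta$ of size $2h$ is nonzero. The sum of $\ve$ over a piece $Z$ is $|Z'|-|Z|$, where $Z'$ is the double cover $z^2=(-1)^h\delta$.

\section{Duality and the Fourier Transform}
We begin with the torus stratification and the Cremona transformation, as in \cite[\S2]{Sta}, \cite{Ste} and \cite[\S3]{B}. Let $F$ be a set of edges of $K_n$. If we put $x_e=0$ for $e\in F$, then $\Psi_{K_n}$ becomes zero when $F$ contains a cycle, and becomes $\Psi_{K_n/F}$ when $F$ is a forest. Also $\Psi_G(x)=\Psi_G^\vee(x^{-1})\prod_e x_e$. We always regard a forest as spanning, so a vertex on no edge counts as a tree. If $F$ has $m=m(F)$ trees, it has $n-m$ edges. Hence
\begin{equation}\label{3.1}
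f_n=\sum_{F\text{ forest}}(q-1)^{N-n+m}\,\Pr(F),
\end{equation}
where $\Pr(F)$ is the probability that $\Psi^\vee_{K_n/F}\ne0$ when the edge variables are independent and uniform in $\F_q^\times$.

Suppose the trees of $F$ have $a_1,\dotsc,a_m$ vertices. In $K_n/F$ there are $a_ia_j$ edges between $i$ and $j$. Let $w_{ij}$ be the sum of their variables. Let $\F_q^{m,0}\subset\F_q^m$ be the subspace where the coordinates sum to zero. By the matrix-tree theorem, $\Psi^\vee_{K_n/F}\neq0$ if and only if the symmetric tensor
\begin{equation}\label{3.2}
L=\sum_{i<j}w_{ij}\,(e_i-e_j)\otimes(e_i-e_j)\in\F_q^{m,0}\otimes\F_q^{m,0}
\end{equation}
is nonsingular. The tensors $(e_i-e_j)^{\otimes2}$ form a basis for all the symmetric tensors \cite[lemma 4.2]{B}; see also \cite[\S\S3--4]{Sta}. Dually, the numbers $y_{ij}=\beta(e_i-e_j,e_i-e_j)$ are coordinates on the space of symmetric bilinear forms $\beta$ on $\F_q^{m,0}$. The form $\beta_Y$ with coordinates $Y=(y_{ij})$ is the restriction of $-\frac12Y$ to $\F_q^{m,0}$.

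Fix a nontrivial additive character $\psi$ of $\F_q$. For a symmetric bilinear form $\beta$ on a space of dimension $s$, put
\begin{equation}\label{3.3}
\phi_s(\beta)=q^{-\binom{s+1}2}\sum_{\det L\neq0}\psi(\operatorname{tr}L\beta),
\end{equation}
where $L$ runs over the symmetric $s\times s$ matrices. For $y\ne0$, the mean of $\psi(xy)$ over $x\in\F_q^\times$ is $\theta$. So Fourier inversion gives
\begin{equation}\label{3.4}
\Pr(F)=\sum_\Gamma\theta^{e(F,\Gamma)}\,\Phi(\Gamma).
\end{equation}
Here $\Gamma$ runs over all simple graphs whose vertices are the trees of $F$, and
\begin{equation}\label{3.5}
e(F,\Gamma)=\sum_{ij\in\Gamma}a_ia_j,\qquad \Phi(\Gamma)=\sum_{Y\in M(\Gamma)}\phi_{m-1}(\beta_Y).
\end{equation}

Let $\kappa_s$ be the product of the $1-q^{-i}$ over odd $i$ with $1\le i\le s$, so $\kappa_s=1$ for $s\le0$. The proportion of symmetric $s\times s$ matrices which are nonsingular is $\kappa_s$ (\cite{M}, \cite[\S4]{Sta}). Write
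\begin{equation}\label{3.6}
\gamma_h(s)=(-1)^hq^{-h(s-h+1)}\kappa_{s-2h}.
\end{equation}
Character sums of the type \eqref{3.3} are evaluated by Schmidt \cite{Schm}. We include a short proof of the case we need.

\begin{lem}\label{lem3.1}
Let $\beta$ have rank $r$, and put $h=\lceil r/2\rceil$. Then
\[
\phi_s(\beta)=\begin{cases}\gamma_h(s)&s\text{ odd},\\
\ve(\beta)\gamma_h(s)&s\text{ even},\ r\text{ even},\\
0&s\text{ even},\ r\text{ odd}.\end{cases}
\]
\end{lem}
\begin{proof}
For $r=0$ both sides are $\kappa_s$. For $r\ge1$, write $\beta=\beta'\perp\langle y\rangle$ with $y\neq0$, and correspondingly $L=\left(\begin{smallmatrix}L'&b\\ b^t&c\end{smallmatrix}\right)$.

Suppose $r=1$, so $\beta'=0$. For fixed $c\neq0$ the probability that $L$ is nonsingular is $\kappa_{s-1}$. Let $\kappa'$ be the probability for $c=0$. Then $q\kappa_s=\kappa'+(q-1)\kappa_{s-1}$ and $q\phi_s(\beta)=\kappa'-\kappa_{s-1}$. Thus $\phi_s(\beta)=\kappa_s-\kappa_{s-1}$, as asserted.

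In general, let $\phi^\chi_s$ be the sum \eqref{3.3} with an extra factor $\chi(\det L)$. If $L'$ is singular, then $\det L$ does not depend on $c$, and in both $\phi_s$ and $\phi_s^\chi$ the sum over $c$ vanishes. Otherwise $\det L=c'\det L'$ with $c'=c-b^tL'^{-1}b$. Let $g=q^{-1}\sum_x\psi(x^2)$, so $g^2=\chi(-1)/q$. The mean of $\psi(yb^tL'^{-1}b)$ over $b$ is $\chi(\det L')(\chi(y)g)^{s-1}$. Averaging also over $c'$, we get
\[
\phi_s(\beta)=-q^{-1}(\chi(y)g)^{s-1}\phi^\chi_{s-1}(\beta'),\qquad
\phi_s^\chi(\beta)=(\chi(y)g)^s\phi_{s-1}(\beta').
\]
It follows that for $y_1y_2\ne0$,
\[
\phi_s(\beta''\perp\langle y_1,y_2\rangle)=-q^{-s}\chi(-y_1y_2)^{s-1}\phi_{s-2}(\beta'').
\]
Since $\gamma_h(s)=-q^{-s}\gamma_{h-1}(s-2)$, the lemma follows by induction on $r$.
\end{proof}

\begin{lem}\label{lem3.2}
Let $\Gamma$ have $m$ vertices, and let $\Gamma^+$ be obtained from it by adding a vertex joined to all the others. Then
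\begin{equation}\label{3.7}
\Phi(\Gamma)=(q-1)^{-m}\sum_{0\le h\le m/2}\gamma_h(m-1)R^{m-1}_{h+1}(\Gamma^+).
\end{equation}
If $\Gamma$ has an isolated vertex, then also
\begin{equation}\label{3.8}
\Phi(\Gamma)=\sum_{0\le h\le m/2}\gamma_h(m-1)R_h^{m-1}(\Gamma).
\end{equation}
\end{lem}
\begin{proof}
Call the new vertex $0$. Every matrix in $M(\Gamma^+)$ is obtained in a unique way by rescaling the basis vectors $e_1,\dotsc,e_m$ in a matrix $\left(\begin{smallmatrix}0&\mathbf 1^t\\ \mathbf 1&Y\end{smallmatrix}\right)$ with $Y\in M(\Gamma)$. For the latter matrix, $e_0$ and $e_1$ span a hyperbolic plane. Its orthogonal complement is isometric to $e_0^\perp/e_0$, which is $\F_q^{m,0}$ with the form $-2\beta_Y$. So the rank is $\rk\beta_Y+2$, and when it is even the sign is $\ve(\beta_Y)$. Now \eqref{3.7} follows from lemma \ref{lem3.1}.

If the vertex $i$ is isolated, then $e_i$ lies in the radical of $Y$ and spans a complement to $\F_q^{m,0}$. In this case $Y$ and $\beta_Y$ have the same rank and sign, which gives \eqref{3.8}.
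\end{proof}

\section{Matrices of Small Rank}

\begin{lem}\label{lem4.1}
If $h\le2$, then $\lambda(R^s_h(\Gamma))=0$ for all $\Gamma$ and $s$.
\end{lem}
\begin{proof}
Let $Q$ be a nondegenerate quadratic space of dimension $r\le 4$. We claim that the number of $Y\in M(\Gamma)$ with nondegenerate quotient isometric to $Q$ is a rational function of $q$, depending only on $\Gamma$, on $r$, and for even $r$ on the sign of $Q$. The lemma then follows from lemma \ref{lem2.1}(i).

For a subspace $W\subset Q$, let $a(W)$ be the number of families $(v_i)$ of isotropic vectors of $W$, zero allowed, such that $v_i$ and $v_j$ fail to be orthogonal exactly when $ij\in\Gamma$. The matrices in question are the Gram matrices of the families which span $Q$, and each arises from $|O(Q)|$ families. By M\"obius inversion their number is
\[
|O(Q)|^{-1}\sum_{W\subset Q}(-1)^{c}q^{\binom c2}a(W),\qquad c=\operatorname{codim}W.
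\]

Consider the quadric cut out in $\P(W)$. If it contains no line, then two of its points are orthogonal only when they are equal, and it has $0$, $1$, $2$, $q+1$ or $q^2+1$ points. If it contains a line, then $Q$ is split of dimension $4$. The quadric of $Q$ is then $\P^1\times\P^1$, where two points are orthogonal when they share a coordinate, and the quadric of $W$ is a line, a pair of meeting lines, or the whole surface. In each case, sort the families according to which vectors vanish and which of the resulting points, or coordinates of points, coincide. For a pair of lines, record also which points lie on each line. This exhibits $a(W)$ as a polynomial in $q$.

Finally, $|O(Q)|$ and the number of $W$ of each dimension and kind are polynomials in $q$ with rational coefficients. These are the familiar counts of points on a quadric, of tangent, secant and external lines, of lines on the quadric, and of tangent and nontangent planes. For odd $r$ the two spaces $Q$ differ by a scalar and give the same counts.
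\end{proof}

\begin{cor}\label{cor4.2}
If $\Gamma$ has $m$ vertices, then $\deg\lambda(\Phi(\Gamma))\le|\Gamma|-2m+4$.
\end{cor}
\begin{proof}
Apply $\lambda$ to \eqref{3.7}. Only terms with $2\le h\le m/2$ remain, and for these $\deg\gamma_h(m-1)=-h(m-h)\le-2(m-2)$. Now use \eqref{2.6} and $|\Gamma^+|=|\Gamma|+m$.
\end{proof}

For $h=3$ the situation is quite different. Given $H\subset\{1,\dotsc,u\}\times\{1,\dotsc,v\}$, let $B(H)$ be the number of $u\times v$ matrices of rank $3$ which vanish outside $H$. The next lemma is von Staudt's construction, which also underlies the universality theorem of Mn\"ev used in \cite{BB}.

\begin{lem}\label{lem4.3}
There exist $u,v$ and $H$ with $\lambda(B(H))\neq0$.
\end{lem}
\begin{proof}
Take an affine $X$ with $\lambda(X)\neq0$. After clearing denominators and introducing variables for intermediate results, we may assume $X$ is defined by $x_1=1$ and equations of the forms $x_i+x_j=x_k$ and $x_ix_j=x_k$. We describe a list of points and lines in the projective plane, subject to incidence and nonincidence conditions.

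Start with four points and six lines, one for each pair of points, each line containing its own pair and neither of the other two points. The four points are then in general position. A unique projective transformation takes them to $(0,0)$, $(1,1)$ and the points at infinity on the two axes. For each variable add a point $(x_i,0)$ on the horizontal axis and off the line at infinity. Require $(x_1,0)$ to lie on the vertical line through $(1,1)$.

From $(a,0)$ we construct the point $\infty_a$ at infinity on the line through $(0,1)$ and $(a,0)$. From $(b,0)$ we construct $(b,1)$ by a vertical line, and $(0,b)$ by the line through $\infty_1$. The line through $(b,1)$ and $\infty_a$ meets the horizontal axis at $(a+b,0)$, and the line through $(0,b)$ and $\infty_a$ meets it at $(ab,0)$. For all values of $a$ and $b$, each step is the join of two distinct points or the meet of two distinct lines. So each new element is determined by two incidences, and each equation of $X$ is one more incidence. The resulting configuration, with $u$ points and $v$ lines, has $|PGL_3|\cdot|X|$ realizations over $\F_q$.

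Represent the points by vectors and the lines by covectors, and form the matrix of pairings. It has rank $3$, and it determines the vectors and covectors up to the free action of $GL_3$. Hence $(q-1)^{u+v-1}|X|$ counts the matrices of rank $3$ with no zero row or column, with certain entries zero, and with certain others nonzero. These are conditions on the support only. By inclusion-exclusion, $(q-1)^{u+v-1}|X|$ is an integer combination of functions $B(H)$, and $\lambda$ cannot vanish on all of them.
\end{proof}

\section{A Congruence}
We now show that $\rho$ survives in a sum over all graphs. For an integer $A\ge0$, put
\begin{equation}\label{5.1}
E(A)=\sum_\Gamma\theta^{|\Gamma|}\lambda(R^1_3(\Gamma))\in\Lambda,
\end{equation}
where $\Gamma$ runs over all simple graphs on a fixed set of $A$ vertices. Recall that $R_3^1$ counts matrices of rank $5$ or $6$. We will use the standard fact that if a $p$-group permutes the indices of a sum and leaves the summand invariant, then the sum is congruent modulo $p$ to the sum over the fixed indices.

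\begin{prop}\label{prop5.1}
For every sufficiently large prime $p$, there is a multiple $A$ of $p$ with $E(A)\not\equiv0\bmod p\Lambda$.
\end{prop}
\begin{proof}
Write $\langle\eta\rangle_d=\prod_{0\le i<d}(\eta-q^i)$. The number of $b$-tuples of vectors which span a given space of dimension $d$ is $\langle q^b\rangle_d$.

Fix $u,v,H$ as in lemma \ref{lem4.3}. For positive integers $a_1,\dotsc,a_u$ and $b_1,\dotsc,b_v$, let $B(H;a,b)$ count the block matrices of rank $3$ whose $(i,j)$ block has size $a_i\times b_j$ and vanishes for $(i,j)\notin H$. Factor such a matrix through $\F_q^3$. The rows of the $i$-th group span a subspace of $\F_q^3$, and the columns of the $j$-th group span a subspace of its dual. Sorting by these subspaces gives
\[
|GL_3|\cdot B(H;a,b)=\sum_{d,d'}|Z_{d,d'}|\prod_i\langle q^{a_i}\rangle_{d_i}\prod_j\langle q^{b_j}\rangle_{d'_j}.
\]
Here $d_i,d'_j\le3$, and $Z_{d,d'}$ is a locally closed subvariety of a product of Grassmannians, independent of $a$ and $b$. Hence
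\begin{equation}\label{5.2}
|GL_3|\cdot\lambda(B(H;a,b))=\pi(q^{a_1},\dotsc,q^{a_u};q^{b_1},\dotsc,q^{b_v})
\end{equation}
for a polynomial $\pi(\xi;\eta)$ over $\Z[q,q^{-1}]$, of degree at most $3$ in each $\xi_i$ and $\eta_j$. Taking all $a_i=b_j=1$ shows $\pi\neq0$. Let $p\ge5$ be any prime with $\pi\not\equiv0\bmod p$.

We take the vertex set to be $S\sqcup T$, where $S=S_1\sqcup\dotsb\sqcup S_u$ and $T=T_1\sqcup\dotsb\sqcup T_v$. The sizes of the blocks are
\begin{equation}\label{5.3}
|S_i|=a_i=p^{\mu+i},\qquad |T_j|=b_j=p^{\mu'}\omega^j,
\end{equation}
where $\omega$ is the least power of $p$ exceeding $|S|+3$. We will choose first $\mu$ and then $\mu'$ large. The total $A=|S|+|T|$ is a multiple of $p$.

Let $\Gamma_S$ and $\Gamma_T$ be graphs on $S$ and $T$, and let $J\subset S\times T$. Let $R(\Gamma_S,\Gamma_T,J)$ be the number of matrices
\begin{equation}\label{5.4}
\begin{pmatrix}Y_S&M\\ M^t&Y_T\end{pmatrix}
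\end{equation}
of rank $5$ or $6$ with $Y_S\in M(\Gamma_S)$, $Y_T\in M(\Gamma_T)$, and $M$ vanishing outside $J$. For $J_0\subset S\times T$ we have $\theta^{|J_0|}=\sum_{J\supset J_0}\theta^{|J|}(1-\theta)^{|S||T|-|J|}$. Also $1-\theta$ is a unit in $\Lambda$, and $\theta/(1-\theta)=-1/q$. Therefore
\begin{equation}\label{5.5}
(1-\theta)^{-|S||T|}E(A)=\sum_{\Gamma_S,\Gamma_T,J}\theta^{|\Gamma_S|+|\Gamma_T|}(-q)^{-|J|}\lambda(R(\Gamma_S,\Gamma_T,J)).
\end{equation}

Divide each block $S_i$ or $T_j$ into $p$ cells of equal size. On a block of size $a$ let the wreath product $(\Z/(a/p))\wr(\Z/p)$ act, rotating the cells independently and permuting them cyclically. Let $P$ be the product of these $p$-groups over all the blocks. Modulo $p$ we may restrict \eqref{5.5} to the $P$-invariant triples.

An invariant $J$ is the union of the $S_i\times T_j$ over some set $H'$ of pairs $(i,j)$. Suppose $\Gamma_S$ is invariant and nonempty. If it has an edge joining two different cells, it has all the edges between those cells, so $|\Gamma_S|\ge p^{2\mu}$. Otherwise at least $p$ cells contain edges, and every $Y_S\in M(\Gamma_S)$ is block diagonal of rank $\ge2p>6$. The same reasoning applies to $T$. So we need only consider invariant triples in which
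\begin{equation}\label{5.6}
\Gamma_S=\emptyset\ \text{ or }\ |\Gamma_S|\ge p^{2\mu};\qquad
\Gamma_T=\emptyset\ \text{ or }\ |\Gamma_T|\ge p^{2\mu'}.
\end{equation}

Consider first the terms with $\Gamma_T=\emptyset$, so $Y_T=0$. Let $W_j\subset\F_q^S$ be the span of the columns of $M$ indexed by $T_j$, and let $W=\sum W_j$. The rank of \eqref{5.4} is $2\dim W+\rk(Y_S|_{W^\perp})$. It depends only on $Y_S$ and the $W_j$, and it forces $\dim W_j\le3$. Thus
\[
R(\Gamma_S,\emptyset,J)=\sum_{d}|Z_d|\prod_j\langle q^{b_j}\rangle_{d_j},
\]
where $Z_d$ is the variety of admissible $(Y_S,W_1,\dotsc,W_v)$ with $\dim W_j=d_j\le3$. It depends on $\Gamma_S$ and $H'$, but not on the $b_j$. Since $\rk Y_S\le6$, we have $\dim Z_d\le(6+3v)|S|$. Put
\[
\nu_{\Gamma_S,H'}(\eta)=\sum_d\lambda(Z_d)\prod_j\langle\eta_j\rangle_{d_j}.
\]
This polynomial has degree at most $3$ in each $\eta_j$. Its coefficients have degree at most $c_1p^\mu$ in $q$, for a constant $c_1$ independent of $\mu$. The sum of the invariant terms with $\Gamma_T=\emptyset$ is $\Theta(q^{b_1},\dotsc,q^{b_v})$, where
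\begin{equation}\label{5.7}
\Theta(\eta)=\sum_{H'}(-1)^{|H'|}\prod_{(i,j)\in H'}\eta_j^{-a_i}\sum_{\Gamma_S\text{ invariant}}\theta^{|\Gamma_S|}\nu_{\Gamma_S,H'}(\eta).
\end{equation}
The Laurent polynomial $\Theta$ does not depend on $\mu'$.

\begin{lem}\label{lem5.2}
If $\mu$ is large, then $\Theta\not\equiv0\bmod p$.
\end{lem}
\begin{proof}[Proof of lemma]
Different subsets of $\{a_1,\dotsc,a_u\}$ have sums which differ by more than $3$. So different $H'$ in \eqref{5.7} contribute to disjoint sets of monomials in $\eta$, and it suffices to show that the inner sum for $H'=H$ is nonzero modulo $p$.

When $Y_S$ and $Y_T$ both vanish, \eqref{5.4} has rank $5$ or $6$ exactly when $M$ has rank $3$. By \eqref{5.2}, which holds for all positive $b_j$,
\[
|GL_3|\cdot\nu_{\emptyset,H}(\eta)=\pi(q^{a_1},\dotsc,q^{a_u};\eta).
\]
Fix a monomial $\eta^{d'}$ whose coefficient in $\pi$ is nonzero modulo $p$. Since $p>3$, the sums $\sum d_ia_i$ with $0\le d_i\le3$ are distinct nonnegative multiples of $p^\mu$. So for large $\mu$ the substitution $\xi_i=q^{a_i}$ causes no cancellation in that coefficient. The coefficient of $\eta^{d'}$ in $\nu_{\emptyset,H}$ is therefore nonzero modulo $p$, and the degree of its reduction is bounded below independently of $\mu$. By \eqref{5.6}, the contributions of all the other $\Gamma_S$ have degree at most $c_1p^\mu-p^{2\mu}$. For large $\mu$ they cannot cancel it.
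\end{proof}

Fix such a $\mu$. The exponents $d_j$ in a monomial of $\Theta$ lie between $-|S|$ and $3$. By the choice of $\omega$, different monomials give different multiples $\sum d_jb_j$ of $p^{\mu'}$. For large $\mu'$, the nonzero terms of $\Theta(q^{b_1},\dotsc,q^{b_v})\bmod p$ therefore have distinct degrees. Their sum is nonzero, of degree at least $-c_2p^{\mu'}$, with $c_2$ independent of $\mu'$.

There remain the invariant terms of \eqref{5.5} with $\Gamma_T\neq\emptyset$. Symmetric $A\times A$ matrices of rank $\le6$ form a variety of dimension at most $6A$. By \eqref{5.6}, these terms have degree at most $6A-p^{2\mu'}$. As $A$ is at most a constant times $p^{\mu'}$, this is less than $-c_2p^{\mu'}$ for large $\mu'$. Hence \eqref{5.5} is nonzero modulo $p$.
\end{proof}

\section{The Main Theorem}
Put $z_n=(q-1)^{n-N}\lambda(f_n)$. By \eqref{3.1} and \eqref{3.4},
\begin{equation}\label{6.1}
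z_n=\sum_{(F,\Gamma)}(q-1)^{m(F)}\theta^{e(F,\Gamma)}\lambda(\Phi(\Gamma)).
\end{equation}
Call a pair $(F,\Gamma)$ {\it reduced} if $\Gamma$ has no isolated vertex. An arbitrary pair consists of a reduced pair on some subset of the $n$ vertices, together with a forest on the remaining vertices. Let $\Gamma_t$ denote $\Gamma$ with $t$ isolated vertices added, and define
\begin{equation}\label{6.2}
C(A,t)=\sum_{(F,\Gamma)}(q-1)^{k+t}\theta^{e(F,\Gamma)}\lambda(\Phi(\Gamma_t)),\qquad k=m(F),
\end{equation}
where the sum is over the reduced pairs on $\{1,\dotsc,A\}$. We set $C(0,0)=0$. If $\tau_t(j)$ is the number of forests with $t$ trees on $j$ labelled vertices, then
\begin{equation}\label{6.3}
z_n=\sum_{A+t\le n}\binom nA\tau_t(n-A)\,C(A,t).
\end{equation}
For a reduced pair we have
\[
e(F,\Gamma)-|\Gamma|\ge\sum_{ij\in\Gamma}\big((a_i-1)+(a_j-1)\big)\ge A-k.
\]
With corollary \ref{cor4.2}, this gives
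\begin{equation}\label{6.4}
\deg C(A,t)\le4-A-t.
\end{equation}
Thus each coefficient of $z_n$ involves only finitely many $(A,t)$, however large $n$ is.

\begin{lem}\label{lem6.1}
Let $c_{A,t}$, for $A\ge0$ and $t\ge1$, be finitely many rational numbers, not all zero. Then $\sum c_{A,t}\binom nA\tau_t(n-A)\neq0$ for all sufficiently large $n$.
\end{lem}
\begin{proof}
We use R\'enyi's formula \cite{R}. The exponential generating function for trees is $U-U^2/2$, where $U=xe^U$. Applying Lagrange inversion to $(U-U^2/2)^t/t!$ gives $\tau_t(j)=j^jr_t(j)$ for $j\ge1$, where
\[
r_t(z)=\frac1{t!}\sum_{i=0}^t\binom ti\frac{t+i}{(-2)^i}\cdot\frac{z(z-1)\dotsm(z-t-i+1)}{z^{t+i+1}}.
\]
The function $r_t$ has a pole of order exactly $2t$ at $0$, so the $r_t$ are linearly independent. For large $n$ our sum is $n^ng(n)$, where
\[
g(z)=\sum_Ag_A(z)\Big(1-\frac Az\Big)^z,\qquad
g_A(z)=\binom zA\frac{\sum_tc_{A,t}\,r_t(z-A)}{(z-A)^{A}}.
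\]
The $g_A$ are rational functions, not all zero. Let $A_0$ be the largest index with $g_{A_0}\ne0$.

The function $(1-A/z)^z=\exp(z\log(1-A/z))$ is holomorphic outside the segment $[0,A]$, including at infinity. So $g$ is meromorphic at infinity. If it vanished at infinitely many positive integers, it would vanish identically on $\C-[0,A_0]$. This is clearly impossible if $A_0=0$. If $A_0>0$, continue $g$ around a small circle centered at $A_0$. The term with $A=A_0$ is multiplied by $e^{2\pi iz}$ and the others are unchanged. Hence $g=0$ would force $g_{A_0}=0$.
\end{proof}

The following statement contains theorem \ref{thm1.1}.

\begin{thm}\label{thm6.2}
There is an integer $c$, depending on $\rho$, such that for all sufficiently large $n$ we have $\lambda(X_{K_n})\neq0$ and
\[
\deg\lambda(X_{K_n})=\binom n2-n-c.
\]
\end{thm}
\begin{proof}
We first show that $C(A,t)\ne0$ for some $A$ and some $t\ge1$. Suppose not. For $t\ge1$ we may use \eqref{3.8}. By lemma \ref{lem4.1}, if $\Gamma$ has $k$ vertices then
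\[
\lambda(\Phi(\Gamma_t))=\sum_{h\ge3}(-1)^hq^{-h(k+t-h)}\kappa_{k+t-1-2h}\,\lambda(R_h^{k+t-1}(\Gamma)),
\]
and only terms with $2h-1\le k$ can be nonzero. Fix $A$, and let $t\to\infty$ with $t\equiv A\bmod2$. In $\Z((q^{-1}))$ the $\kappa_s$ converge to a unit $\kappa_\infty$. After multiplication by $q^{3t}$, the terms with $h\ge4$ tend to zero. Hence $q^{3t}(q-1)^{-t}C(A,t)$ converges to $-q^9\kappa_\infty D(A)$, where
\begin{equation}\label{6.5}
D(A)=\sum_{(F,\Gamma)\text{ reduced}}\Big(\frac{q-1}{q^3}\Big)^{k}\theta^{e(F,\Gamma)}\lambda(R_3^{k+A-1}(\Gamma)).
\end{equation}
Our assumption thus gives $D(A)=0$ for every $A$.

Let $p$ be an odd prime dividing $A$. Split the vertices into groups of $p$, and let $(\Z/p)^{A/p}$ rotate these groups independently. The orbit of an edge is a cycle of length $p$ or a complete bipartite graph $K_{p,p}$. So the only invariant forest is the one with no edges, and the terms of \eqref{6.5} belonging to the other forests sum to zero modulo $p$. For the forest with no edges, $k=A$ and $e(F,\Gamma)=|\Gamma|$. Let $E^\circ(A)$ be the part of \eqref{5.1} in which $\Gamma$ has no isolated vertex. Since $(q-1)/q^3$ is a unit, we conclude that $E^\circ(A)\equiv0\bmod p$ whenever $p\mid A$. Now
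\[
E(A)=\sum_{A'\le A}\binom A{A'}E^\circ(A'),
\]
and if $p\mid A$, then $p$ divides $\binom A{A'}$ unless $p\mid A'$. So $E(A)\equiv0\bmod p$ for all multiples $A$ of $p$. This contradicts proposition \ref{prop5.1}.

Now expand $C(A,t)=\sum_dC_d(A,t)q^{-d}$. By \eqref{6.4}, $C_d(A,t)=0$ unless $A+t\le d+4$. By what we have just proved, there is a least integer $d_0$ such that $C_{d_0}(A,t)\neq0$ for some $A$ and some $t\ge1$. Let $d\le d_0$ and $n>d_0+4$. Since $\tau_0(j)=0$ for $j>0$, the terms of \eqref{6.3} with $t=0$ do not contribute to the coefficient of $q^{-d}$ in $z_n$. That coefficient is therefore
\[
\sum_{\substack{A\ge0,\ t\ge1\\ A+t\le d+4}}C_d(A,t)\binom nA\tau_t(n-A).
\]
It is zero for $d<d_0$. For $d=d_0$ it is nonzero for all large $n$, by lemma \ref{lem6.1}. Thus $\deg z_n=-d_0$ for large $n$, and \eqref{2.4} gives the theorem with $c=d_0+1$.
\end{proof}

\begin{cor}\label{cor6.3}
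For all sufficiently large $n$, the function $q\mapsto\#X_{K_n}(\F_q)$ is not a polynomial. There is no modulus such that it is given by a polynomial on each residue class, even if finitely many primes are discarded. In particular, the class of $X_{K_n}$ in the Grothendieck ring of varieties over $\Q$ is not a polynomial in $[\A^1]$.
\end{cor}
\begin{proof}
Take $\rho$ to be a constituent of $H^1$ of an elliptic curve over $\Q$. All its Tate twists have odd weight. If the counting function were polynomial on residue classes, it would be a linear combination of functions $q^i\sigma(q)$, with $\sigma$ a Dirichlet character. These are the Frobenius traces of characters of even weight. By Chebotarev's theorem and the linear independence of characters, $\chi_c(X_{K_n})$ would have no constituent of odd weight. For large $n$ this contradicts theorem \ref{thm6.2}.
\end{proof}

\begin{thebibliography}{99}
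\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.
\bibitem{B} S.~Bloch, \emph{Motives associated to sums of graphs}, arXiv:0810.1313.
\bibitem{BS} F.~Brown and O.~Schnetz, \emph{A K3 in $\phi^4$}, Duke Math. J. \textbf{161} (2012), 1817--1862.
\bibitem{De} P.~Deligne, \emph{La conjecture de Weil. II}, Publ. Math. IH\'ES \textbf{52} (1980), 137--252.
\bibitem{Do} D.~Doryn, \emph{On one example and one counterexample in counting rational points on graph hypersurfaces}, arXiv:1006.3533.
\bibitem{M} J.~MacWilliams, \emph{Orthogonal matrices over finite fields}, Amer. Math. Monthly \textbf{76} (1969), 152--164.
\bibitem{R} A.~R\'enyi, \emph{Some remarks on the theory of trees}, Publ. Math. Inst. Hungar. Acad. Sci. \textbf{4} (1959), 73--85.
\bibitem{Schm} K.-U.~Schmidt, \emph{Symmetric bilinear forms over finite fields with applications to coding theory}, arXiv:1410.7184.
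\bibitem{Schn} O.~Schnetz, \emph{Quantum field theory over $\F_q$}, Electron. J. Combin. \textbf{18} (2011), Paper 102.
\bibitem{Sta} R.~P.~Stanley, \emph{Spanning trees and a conjecture of Kontsevich}, Ann. Comb. \textbf{2} (1998), 351--363.
\bibitem{Ste} J.~R.~Stembridge, \emph{Counting points on varieties over finite fields related to a conjecture of Kontsevich}, Ann. Comb. \textbf{2} (1998), 365--385.
\end{thebibliography}

\end{document}
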